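\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[all,cmtip]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\bS}{\mathbf S}
\newcommand{\dg}{^{\mathrm{dg}}}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\sgn}{sgn}
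\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{notn}[equation]{Notation}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{The K-theory of triangulated categories is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We adapt the diagrammatic proof of additivity given by Grayson in \cite{Gra11} and Coley in \cite{Col20} to describe Neeman's K-theory of a triangulated category through the Quillen K-theory of finitely many exact categories. With this description we settle the additivity problem for triangulated categories, which Muro--Tonks--Witte studied in degrees $0$ and $1$. The answer is negative. For Neeman's K-theory of distinguished triangles and for Maltsiniotis' K-theory of strongly triangulated categories, additivity fails in degree $4$ for a category with three indecomposable objects. Finally, we compute its failure in every degree for the K-theory of virtual triangles in the derived category of the quiver $A_2$.
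\end{abstract}
\keywords{Triangulated categories, algebraic K-theory, additivity}
\maketitle

\tableofcontents

\section{Introduction}

The Grothendieck group turns extensions into sums, and the additivity theorem says that higher K-theory does the same. Quillen proved it for exact categories in \cite{Qui73}, and Waldhausen in \cite{Wal85} derived the other foundational theorems of the subject from it. It has since been the first test of any new definition of K-theory.

The test is easy to state for triangulated categories. Suppose that $\cT$ has a \emph{semiorthogonal decomposition}: there are triangulated subcategories $\cS$ and $\cQ$ with $\Hom(\cS,\cQ)=0$, such that every object $x$ lies in a distinguished triangle $s\to x\to q\to\Sigma s$ with $s\in\cS$ and $q\in\cQ$. A K-theory is \emph{additive} if the inclusions always induce isomorphisms
\begin{equation}\label{eq:additivity}
K_n(\cS)\oplus K_n(\cQ)\longrightarrow K_n(\cT).
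\end{equation}

There are several theories to test. Neeman constructed two which are functors of the bare triangulated category, surveyed in \cite{Nee05}. The first, $K({}^d\cT)$, is built from distinguished triangles. The second, $K({}^v\cT)$, is built from the virtual triangles of Vaknin \cite{Vak01}. Maltsiniotis in \cite{Mal06} defined a third, $K({}^s\cT)$, for categories equipped with distinguished higher triangles. Schlichting showed in \cite{Sch02} that no functor of triangulated categories can both satisfy localization and recover the K-theory of all exact categories. His argument does not decide whether any given theory is additive.

With more structure the answer is known. Cisinski and Neeman proved additivity for triangulated derivators in \cite{CN08}, and Coley proved it for all left pointed derivators in \cite{Col20}. Without such structure, the strongest results we know are those of Muro, Tonks and Witte \cite{MTW15}. They used determinant functors to prove that $K_n({}^d\cT)$ and $K_n({}^s\cT)$ are additive for $n=0,1$, and stated the same for $K_n({}^v\cT)$. The higher degrees have remained open.

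Our starting point is Coley's proof. He observed that Grayson's explicit homotopy \cite{Gra11} is purely diagrammatic. It needs the maps of diagrams induced by inequalities between simplicial operators, and it needs one pushout. A derivator supplies both. Diagrams in a triangulated category have the first ingredient, and they have the second along monomorphisms which split at each entry. Thus Neeman's K-theory has an additivity theorem of its own, for \emph{termwise split} extensions of diagrams. This is enough to compute with, and the computation shows where \eqref{eq:additivity} breaks down.

\medskip
\noindent\textbf{Main Result.} (Theorems~\ref{thm:formula}, \ref{thm:main} and \ref{thm:virtual})
\begin{enumerate}
\item Let $\cT$ be any small triangulated category and $\cV$ a stable class of triangles in it (Definition~\ref{defn:stable}), such as the virtual triangles. The K-theory built from $\cV$ lies in natural short exact sequences
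\[
0\to\coker\chi_n\to K_n(\cT,\cV)\to\ker\chi_{n-1}\to0,
\]
where $\chi_n\colon\overline K_n(\cV)\to K_n(\cT^\oplus)$ is the Euler characteristic, from the reduced Quillen K-theory of $\cV$ to the direct sum K-theory of $\cT$.

\item Let $k$ be a field and $m\geq1$, with $m$ even unless $k$ has characteristic $2$. Let $\cT$ be the $m$-periodic derived category of the quiver $A_2$ over $k$, with its standard semiorthogonal decomposition. Let $N$ be a positive multiple of $3m$ which is nonzero in $k$. Then for both $K({}^d-)$ and $K({}^s-)$, the cokernel of \eqref{eq:additivity} in degree $N+1$ surjects onto $k$.

\item For the bounded derived category of $A_2$ over any field and the theory $K({}^v-)$, the cokernel of \eqref{eq:additivity} in degree $n$ is $\bigoplus_pK_{n-1}(k[t]/p)$, summed over the monic irreducible polynomials $p\neq t,\,t-1$.
\end{enumerate}

\medskip
So none of the three theories is additive, and none has a localization sequence even for split Verdier quotients. The smallest case of (2) is $k=\mathbb F_2$ and $m=1$, where additivity fails for $K_4$. For $k=\mathbb Q$ and $m=2$ it fails rationally in degrees $7,13,19,\dots$. We do not decide whether $K({}^d-)$ and $K({}^s-)$ are additive in degrees $2$ and $3$. Statement (3) in degree $1$ contradicts what is asserted about virtual triangles in \cite{MTW15}, and Remark~\ref{rk:mtw} gives a direct check of this point.

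We first fix our conventions on triangles and recall the K-theories in question. We then prove additivity for termwise split extensions and deduce (1). The last two sections contain the counterexamples.

\section{Preliminaries}

Throughout, $\cT$ is a small triangulated category whose suspension $\Sigma$ is an automorphism. We write $\cT^\oplus$ for $\cT$ with the split exact structure. Short exact sequences in an exact category are called \emph{conflations}, and $i\cC$ is the groupoid of isomorphisms in a category $\cC$.

A \emph{candidate triangle} is a diagram $x\to y\to z\to\Sigma x$ which unrolls to a complex $V$ with
\[
(V^0,V^1,V^2)=(x,y,z),\qquad V^{n+3}=\Sigma V^n,\qquad d^{n+3}=\Sigma d^n.
\]
These form a dg category $\Tri(\cT)$. A morphism of degree $r$ is a family $f^n\colon V^n\to W^{n+r}$ with $f^{n+3}=\Sigma f^n$, and its differential is $df-(-1)^rfd$. The closed morphisms of degree $0$ are the usual morphisms of triangles. Shifts and mapping cones are given by the formulas for complexes, so $H^0\Tri(\cT)$ is triangulated; this point of view is due to Neeman \cite{Nee91}. Contractible candidate triangles are distinguished, as are shifts and direct summands of distinguished triangles. Mapping cones need not be.

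\begin{defn}\label{defn:stable}
A class $\cV$ of candidate triangles is \emph{stable} if it is the class of objects of a strictly full triangulated subcategory of $H^0\Tri(\cT)$.
\end{defn}

A termwise split short exact sequence of candidate triangles gives a distinguished triangle in $H^0\Tri(\cT)$. Hence if two of its terms lie in a stable class, so does the third.

\begin{ex}\label{ex:stable}
We will use two stable classes.
\begin{enumerate}
\item Let $\cU(\cT)$ be the smallest stable class containing the distinguished triangles.
\item A \emph{splitting triangle} is a direct sum of shifts of triangles $x=x\to0\to\Sigma x$. A candidate triangle is \emph{virtual} if, after adding a splitting triangle, each one of its three maps can be replaced so as to give a distinguished triangle. Virtual triangles are closed under shifts and mapping cones \cite{Vak01}, and form a stable class.
\end{enumerate}
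\end{ex}

\begin{notn}\label{notn:chi}
We regard a stable class $\cV$ as an exact category, with the morphisms of triangles and the termwise split conflations. We write $\cV\dg\subset\Tri(\cT)$ for the full dg subcategory on $\cV$. Its K-theory is the Waldhausen K-theory of $\cV$ with respect to homotopy equivalences, so there is a map $K(\cV)\to K(\cV\dg)$.

Let $\overline K_n(\cV)$ be the quotient of $K_n(\cV)$ by the images of $K_n(\cT^\oplus)$ under the two functors
\[
x\mapsto(x=x\to0\to\Sigma x),\qquad z\mapsto(0\to z=z\to0).
\]
The alternating sum of the three exact functors $V\mapsto V^0,V^1,V^2$ vanishes on these images, and so defines
\[
\chi_n\colon\overline K_n(\cV)\longrightarrow K_n(\cT^\oplus).
\]
\end{notn}

\section{Triangulated K-theory}

Let $\Ord$ be the category of nonempty finite totally ordered sets, and write $A*B$ for the concatenation of $A$ and $B$. We view simplicial objects as functors on $\Ord^{\mathrm{op}}$.

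\begin{defn}
For $A,B\in\Ord$, an \emph{$(A,B)$-grid} is a functor $X\colon A\times B\to\cT$ together with a map $\delta\colon X_{\max}\to\Sigma X_{\min}$ between its values at the greatest and least elements. For $i\leq i'$ and $j\leq j'$, the \emph{fold} of the square on these rows and columns is
\[
X_{ij}\longrightarrow X_{ij'}\oplus X_{i'j}\longrightarrow X_{i'j'}\longrightarrow\Sigma X_{ij}.
\]
Here the component $X_{ij}\to X_{i'j}$ carries a minus sign, and the last map is the composite $X_{i'j'}\to X_{\max}\to\Sigma X_{\min}\to\Sigma X_{ij}$. Morphisms of grids are natural transformations commuting with $\delta$.
\end{defn}

The same composites allow us to restrict grids along maps in $\Ord$. Let $\cW$ be either a stable class or the class of distinguished triangles, and let $\cG_\cW(A,B)$ be the category of grids all of whose folds lie in $\cW$. This is a bisimplicial additive category. If $A$ has one element then $\delta=0$ is the only condition, so $\cG_\cW([0],B)$ is the category of functors $B\to\cT$.

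\begin{defn}
We put $K(\cT,\cW):=\Omega|i\cG_\cW|$. For the distinguished and the virtual triangles these are Neeman's spaces $K({}^d\cT)$ and $K({}^v\cT)$.
\end{defn}

\begin{remark}
In the language of \cite{Nee05}, an $([n],[n])$-grid is an augmented diagram on the square region. Neeman uses the sets of such diagrams in place of the groupoids. This does not change the homotopy type, by the argument of \cite[\S1.4]{Wal85}. Indeed, given a chain of isomorphisms $X^0\cong\dots\cong X^r$ and a map $\psi\colon B\to[1]$, replace the columns in $\psi^{-1}(0)$ of each $X^l$ by those of $X^0$. This is a simplicial deformation onto the constant chains.
\end{remark}

We give $\cG_\cW(A,B)$ an exact structure as follows. The category of all grids is exact for the termwise split sequences, with pushouts and pullbacks formed termwise. If $\cW$ is stable then $\cG_\cW(A,B)$ is closed under extensions, and we take the induced structure. If $\cW$ is the class of distinguished triangles, we take only the \emph{locally split} sequences, meaning those which split as sequences of grids after restriction to each square. These are preserved by pushouts and pullbacks, and their monomorphisms and epimorphisms compose, so they also form an exact structure. The subcategory $\cG_\cW(A,B)$ is closed under such extensions. In both cases the restriction functors are exact, and if the middle and last terms of such a sequence lie in $\cG_\cW$ then so does the first.

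The other definitions in the literature are modelled on Waldhausen's $\bS_\bullet$-construction. We treat them together.

\begin{defn}\label{defn:staircase}
A \emph{staircase} on $A\in\Ord$ is a functor $(i\leq j)\mapsto X_{ij}$ from the arrow category of $A$ to $\cT$ with $X_{ii}=0$, together with maps $X_{jl}\to\Sigma X_{ij}$ natural in $i\leq j\leq l$. A staircase on $A*B$ restricts to an $(A,B)$-grid, in which the fold of a square ends with $X_{i'j'}\to X_{jj'}\to\Sigma X_{ij}$.

A \emph{staircase model} for $\cT$ is a full simplicial subcategory $\cX$ of the staircases, closed under isomorphisms and direct sums, such that $\cX([2])$ is the category of distinguished triangles and all folds of staircases in $\cX$ are distinguished. We put $K(\cX):=\Omega|i\cX|$.
\end{defn}

The staircases whose $3$-dimensional faces are special octahedra in the sense of \cite{MTW15} form a staircase model. So do the distinguished higher triangles of a strongly triangulated category, and this model defines $K({}^s\cT)$ \cite{Mal06,MTW15}.

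The diagonal of $(A,B)\mapsto\cX(A*B)$ is the edgewise subdivision $\sub_2\cX$, which has the same realization as $\cX$. Restriction to grids therefore gives maps
\begin{equation}\label{eq:comparison}
K(\cX)\longrightarrow K({}^d\cT)\longrightarrow K(\cT,\cU(\cT)).
\end{equation}
Our counterexample will be a class on the left which is detected on the right, so it does not depend on the choice of model.

\section{Split additivity}

We now isolate what Grayson's homotopy needs. The category $\Ord$ is a 2-category, with a 2-cell $f\Rightarrow g$ whenever $f\leq g$. The importance of this structure for additivity was also pointed out by Dyckerhoff \cite{Dyc21}.

\begin{defn}
A \emph{2-simplicial exact category} $\cY$ is a strict 2-functor from $\Ord$, with 1-morphisms reversed, to exact categories. It is \emph{connected} if there is an exact functor $c\colon\cY([0])\to\cY([1])$ whose restrictions to the vertices $0$ and $1$ are the identity and zero, respectively.
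\end{defn}

\begin{ex}\label{ex:connected}
The diagonal $A\mapsto\cG_\cW(A,A)$ is an example. For $f\leq g$ the structure maps of a grid give $f^*X\to g^*X$, and $c(x)$ is the square with both rows $x\to0$. For a staircase model, $\sub_2\cX$ with the split exact structure is another, where $c$ is restriction along $(0,1,1,1)\colon[1]*[1]\to[1]$. If $\cY$ is connected, so is each of Waldhausen's categories of filtered objects $\bS_r\cY$.
\end{ex}

For $\phi\colon A\to[1]$ write $A_0$ and $A_1$ for the two fibres, and put $A_\phi:=A_0*A_1*A_1$. For a simplicial set $Y$, let $IY(A)$ be the set of pairs $(\phi,y)$ with $y\in Y(A_\phi)$. The ends $\phi=0$ and $\phi=1$ are $Y$ and $\sub_2Y$.

\begin{lemma}[Lemma~6, \cite{Gra11}]\label{lemma:cylinder}
There is a natural homeomorphism $|IY|\cong[0,1]\times|Y|$ which carries the two ends onto $\{0\}\times|Y|$ and $\{1\}\times|Y|$.
\end{lemma}

By naturality the lemma applies to simplicial groupoids. Some of the maps below are defined by direct sums or pushouts. These are unique up to unique isomorphism and are preserved by the restriction functors. So such a map becomes strictly simplicial once a choice of sum or pushout is added to the data of its source, which changes the source by a levelwise equivalence. We do this without further comment.

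\begin{prop}\label{prop:homotopy}
Let $\cY$ be a connected 2-simplicial exact category. Let $s,t,q\colon|i\bS_2\cY|\to|i\cY|$ send a conflation $S\rightarrowtail T\twoheadrightarrow Q$ to its three terms. Then $t\simeq s\oplus q$.
\end{prop}

\begin{proof}
The first step follows \cite{Gra11} and \cite[\S5]{Col20}. Let $d,e\colon A\to A_\phi$ be the identity on $A_0$ and send $A_1$ to its first and second copy, respectively. Then $d\leq e$. For a conflation $X=(S\rightarrowtail T\twoheadrightarrow Q)$ in $\cY(A_\phi)$, form the pushout
\[
\Theta(\phi,X):=d^*T\sqcup_{d^*S}e^*S\in\cY(A).
\]
Since $d$ and $e$ are natural in $(A,\phi)$, this defines a map $\Theta\colon I(i\bS_2\cY)\to i\cY$. At $\phi=0$ it is $t$. By Lemma~\ref{lemma:cylinder}, $t$ is homotopic to the other end $\Theta_1$.

When $\cY([0])=0$, the map $d^*S\to e^*S$ vanishes at this end. In general it only factors through a constant diagram, and we remove it with a direct sum homotopy of the kind used by Neeman. For $Y\in\cY(A)$ write $Y_a\in\cY([0])$ for its restriction to a vertex, and for $M\in\cY([0])$ write $\underline M\in\cY(A)$ for the constant object. The 2-cells give maps $\underline{Y_{\min}}\to Y\to\underline{Y_{\max}}$.

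Let $\cZ(A,B)$ be the groupoid of triples $(X,S',g)$, where $X=(S\rightarrowtail T\twoheadrightarrow Q)$ is a conflation in $\cY(A)$, $S'$ is an object of $\cY(B)$, and $g\colon S_{\max}\to S'_{\min}$ is any morphism. This is a bisimplicial groupoid, in which restriction composes $g$ with the structure maps of $S$ and $S'$. On its diagonal, let $\Pi(X,S',g)$ be the pushout of $T$ along
\[
S\longrightarrow\underline{S_{\max}}\xrightarrow{\ g\ }\underline{S'_{\min}}\longrightarrow S'.
\]
Then $\Theta_1(X)=\Pi(d^*X,e^*S,g)$, where $g$ is the structure map of $S$ from the last vertex of the first copy of $A$ to the first vertex of the second.

We claim that the idempotent $z\colon(X,S',g)\mapsto(X,S',0)$ of $|\cZ|$ is homotopic to the identity. It suffices to show that the inclusion of its image is a weak equivalence, and this can be checked for each fixed $A$. Put $M=S_{\max}$. For $\psi\colon B\to[1]$, let $\gamma_\psi\colon M=c(M)_0\to c(M)_{\psi(\min)}$ be the structure map. The formula
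\[
(X,S',g;\psi)\longmapsto\big(X,\ S'\oplus\psi^*c(M),\ (g,\gamma_\psi)\big)
\]
is a simplicial homotopy in $B$ between the identity and $F(X,S',g):=(X,S'\oplus\underline M,(g,1))$. The map $g$ induces $\tilde g\colon\underline M\to S'$, naturally in $B$, and the automorphism $\left(\begin{smallmatrix}1&-\tilde g\\0&1\end{smallmatrix}\right)$ of $S'\oplus\underline M$ carries $(g,1)$ to $(0,1)$. Thus $F\cong Fz$, and $\id\simeq F\simeq Fz\simeq z$ for fixed $A$. This proves the claim.

It follows that $\Theta_1$ is homotopic to $X\mapsto\Pi(d^*X,e^*S,0)=d^*Q\oplus e^*S$. Hence $t\simeq\nabla\circ(s,q)$ for some map $\nabla\colon|i\cY|\times|i\cY|\to|i\cY|$. Restricting this homotopy to the split conflations $S\rightarrowtail S\oplus Q\twoheadrightarrow Q$ shows that $\nabla\simeq\oplus$.
\end{proof}

\begin{theorem}\label{thm:split}
Let $\cY$ be a connected 2-simplicial exact category. Then $|i\cY|$ is naturally equivalent to the infinite loop space of the realization of the simplicial spectrum $[n]\mapsto K(\cY([n]))$.
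\end{theorem}

\begin{proof}
The identity of $\bS_r\cY$ is the middle term of a conflation of simplicial exact functors
\[
(Y_1=\dots=Y_1)\rightarrowtail(Y_1\rightarrowtail\dots\rightarrowtail Y_r)\twoheadrightarrow(0\rightarrowtail Y_2/Y_1\rightarrowtail\dots\rightarrowtail Y_r/Y_1).
\]
By Proposition~\ref{prop:homotopy} for $\bS_r\cY$, the projection $|i\bS_r\cY|\to|i\cY|\times|i\bS_{r-1}\cY|$ is a homotopy equivalence, with inverse given by direct sum. So $r\mapsto|i\bS_r\cY|$ satisfies the Segal condition. The space $|i\cY|$ is connected, since $c(M)$ joins any vertex $M$ to $0$. Therefore $|i\cY|\simeq\Omega|i\bS_\bullet\cY|$ by \cite[Proposition~1.5]{Seg74}.

The same argument applies to each $\bS_{r_1}\cdots\bS_{r_j}\cY$, and realization preserves finite products. So the spaces $|i\bS_\bullet^{(j)}\cY|$ for $j\geq0$ form an $\Omega$-spectrum. By definition this spectrum is the realization of Waldhausen's K-theory spectra of the $\cY([n])$.
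\end{proof}

\begin{cor}\label{cor:ss}
Let $\cG$ be a bisimplicial exact category whose diagonal is 2-simplicial and connected. There is a natural first quadrant spectral sequence
\[
E^2_{a,n}=H_a\big(\Tot K_n(\cG)\big)\Longrightarrow\pi_{a+n}|i\cG|,\qquad\text{with }E^2_{0,n}=0.
\]
\end{cor}

\begin{proof}
Take the skeletal filtration in Theorem~\ref{thm:split} and apply the Eilenberg--Zilber theorem. The functor $c$ shows that every $0$-chain is a boundary.
\end{proof}

\section{A finite model}

The gain from Corollary~\ref{cor:ss} is that large grids can now be resolved by degenerate ones. Write $C_{p,q}$ for the quotient of $K_n(\cG_\cW([p],[q]))$ by the images of all degeneracies in both directions. These groups form the normalized bicomplex, which computes $E^2_{*,n}$.

\begin{prop}\label{prop:cube}
If $\cW$ is stable, then $C_{p,q}=0$ unless $p,q\leq1$. If $\cW$ is the class of distinguished triangles, then $C_{p,q}=0$ unless $p,q\leq2$.
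\end{prop}

\begin{proof}
By symmetry we need only treat $p$. We use the cube of operators from \cite[\S2]{Dyc21}. For $\epsilon\in\{0,1\}^p$ define $f_\epsilon\colon[p]\to[p]$ by $f_\epsilon(0)=0$ and $f_\epsilon(i)=i-1+\epsilon_i$. Then $f_{(1,\dots,1)}$ is the identity. No other $f_\epsilon$ is injective, since $f_\epsilon(i)=f_\epsilon(i-1)$ for the least $i$ with $\epsilon_i=0$.

For a grid $X$, the grids $(f_\epsilon\times\id)^*X$ form a commutative cube. Let $L(X)$ be its total complex. The $i$th row of $(f_\epsilon\times\id)^*X$ depends on at most one coordinate of $\epsilon$. So if $p\geq2$, then at each entry the cube is constant in some direction, and $L(X)$ is termwise contractible. If $p\geq3$, then for the same reason $L(X)$ is contractible after restriction to each square.

In the respective cases, the last differential of $L(X)$ is a termwise split or locally split epimorphism. Split epimorphisms in $\cT$ have kernels, so this map is part of a conflation in $\cG_\cW$. Replacing the last two terms by the kernel gives a shorter complex with the same contractibility. By induction $L(X)$ is spliced from conflations, so $L$ is an exact sequence of exact functors. Quillen's additivity theorem \cite[\S3]{Qui73} now gives
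\[
\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_p}(f_\epsilon\times\id)^*=0
\]
on $K_n$. Thus every class is a sum of degenerate classes.
\end{proof}

In particular, the spectral sequence for $K({}^d\cT)$ has at most four nonzero columns, and its $E^2$-page involves only grids with at most three rows and three columns. For a stable class we can say more.

\begin{theorem}\label{thm:formula}
Let $\cV$ be a stable class in $\cT$. There are short exact sequences
\[
0\longrightarrow\coker\chi_n\longrightarrow K_n(\cT,\cV)\overset{\partial}\longrightarrow\ker\chi_{n-1}\longrightarrow0,
\]
natural in the pair $(\cT,\cV)$.
\end{theorem}

\begin{proof}
We first show that folding induces an isomorphism $C_{1,1}\cong\overline K_n(\cV)$. Let $\iota$ send a triangle $x\to y\to z\to\Sigma x$ to the square with rows $x\to y$ and $0\to z$, so that $\fold\circ\,\iota\cong\id$.

The conflation $(0\to b)\rightarrowtail(a\to b)\twoheadrightarrow(a\to0)$ shows that source and target identify $K_n$ of the category of arrows with $K_n(\cT^\oplus)^2$. The degenerate squares on the arrows $a\to0$ and $0\to b$ fold to the two kinds of triangle in Notation~\ref{notn:chi}, and $\iota$ sends those triangles to degenerate squares. So both functors descend to maps between $C_{1,1}$ and $\overline K_n(\cV)$.

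To a square $X$ as on the left, associate the square $X'$ on the right, with differential $(\delta,0)$:
\[
\vcenter{\xymatrix{x\ar[r]^{f_1}\ar[d]_{f_2}&y_1\ar[d]^{g_1}\\y_2\ar[r]_{g_2}&z}}
\qquad\qquad
\vcenter{\xymatrix@C=3.5em{x\ar[r]^-{(f_1,f_2)}\ar[d]_{f_2}&y_1\oplus y_2\ar[d]^{g_1\oplus1}\\y_2\ar[r]_-{(g_2,1)}&z\oplus y_2.}}
\]
The evident projection $X'\to X$ is termwise split, and its kernel is the degenerate square with both rows $0\to y_2$. There is also a termwise split epimorphism $X'\to\iota\fold X$, given by the identity on $x$, by $1\oplus-1$ on $y_1\oplus y_2$, and by $(1,-g_2)$ on $z\oplus y_2$. Its kernel is the degenerate square with both columns $0\to y_2$. By Quillen's additivity theorem, $\iota\circ\fold$ induces the identity of $C_{1,1}$.

By Proposition~\ref{prop:cube}, the normalized total complex is
\[
C_{1,1}\longrightarrow C_{1,0}\oplus C_{0,1}\longrightarrow C_{0,0}=K_n(\cT^\oplus).
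\]
By the computation for arrows, each of $C_{1,0}$ and $C_{0,1}$ maps isomorphically to $C_{0,0}$. So the $1$-cycles form one copy of $K_n(\cT^\oplus)$. Up to sign, the boundary from $C_{1,1}$ is the alternating sum of the four corners, which is $\chi_n$. Hence $E^2_{1,n}=\coker\chi_n$ and $E^2_{2,n}=\ker\chi_n$, and the other columns vanish. Since $K_n(\cT,\cV)=\pi_{n+1}|i\cG_\cV|$, Corollary~\ref{cor:ss} gives the result.
\end{proof}

\section{The failure of additivity}

If every distinguished triangle in $\cS$ and in $\cQ$ is contractible, then the composite of $\partial$ with $\overline K_*(\cU(\cT))\to K_*(\cU(\cT)\dg)$ vanishes on the image of \eqref{eq:additivity}. We therefore look for a family of distinguished triangles which has zero Euler characteristic and is nonzero in the K-theory of this dg category.

Fix a field $k$ and $m\geq1$, with $m$ even unless $k$ has characteristic $2$. Let $\cT$ be the homotopy category of $\Z/m$-graded complexes of finitely generated projective modules over the path algebra $kA_2$. Then $\Sigma^m=\id$. This category is the base of a triangulated derivator, so it has a canonical strong triangulation \cite{Mal06}.

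Let $P_0\subset P_1$ be the indecomposable projective modules, and complete the inclusion to a distinguished triangle
\[
\Delta\colon\quad P_0\xrightarrow{a_0}P_1\xrightarrow{a_1}P_2\xrightarrow{a_2}\Sigma P_0.
\]
Put $P_{i+3}=\Sigma P_i$ and $a_{i+3}=\Sigma a_i$, so that the indices may be read modulo $3m$. Since $kA_2$ is hereditary, $\cT$ is the orbit category $D^b(kA_2)/\Sigma^m$ \cite{Kel05}. Thus every object is a finite sum of the $P_i$, and
\begin{equation}\label{eq:homs}
\Hom(P_i,P_i)=k,\qquad\Hom(P_i,P_{i+1})=ka_i,\qquad\Hom(P_i,P_j)=0\text{ otherwise}.
\end{equation}
Let $\cS$ consist of the sums of the $P_{3j}$ and $\cQ$ of the sums of the $P_{3j+2}$. By \eqref{eq:homs} and the triangle $\Delta$, these form a semiorthogonal decomposition. Each is the category of finite-dimensional $\Z/m$-graded vector spaces, so its distinguished triangles are contractible. We abbreviate $\cU=\cU(\cT)$.

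\begin{theorem}\label{thm:main}
Let $N$ be a positive multiple of $3m$ which is nonzero in $k$. There is a homomorphism $\theta\colon K_{N+1}({}^d\cT)\to k$ such that:
\begin{enumerate}
\item $\theta$ vanishes on the images of $K_{N+1}({}^d\cS)$ and $K_{N+1}({}^d\cQ)$;
\item for every staircase model $\cX$, the composite $K_{N+1}(\cX)\to K_{N+1}({}^d\cT)\to k$ is surjective.
\end{enumerate}
Hence the cokernel of \eqref{eq:additivity} in degree $N+1$ surjects onto $k$, for $K({}^d-)$, for $K({}^s-)$, and for every other staircase model.
\end{theorem}

We first identify $\cU\dg$. Let $E$ be the dg algebra of endomorphisms of $\Delta$ in $\Tri(\cT)$. Let $u\in E^{3m}$ have as its components the identity maps $P_n\to P_{n+3m}$. Let $h\in E^1$ have components $h^n=a_n$ for $n\equiv0\pmod3$, and $h^n=0$ otherwise.

\begin{lemma}\label{lemma:end}
The triangulated category $H^0\cU\dg$ is generated by $\Delta$. The elements $u$ and $h$ define a quasi-isomorphism
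\[
E':=k[u^{\pm1}]\otimes k[h]/(h^2)\longrightarrow E,
\]
where $E'$ has zero differential.
\end{lemma}

\begin{proof}
A morphism of $\cT$ is the direct sum of an isomorphism and a map $\bigoplus P_i\otimes W_i\to\bigoplus P_i\otimes W'_i$ with no invertible component. By \eqref{eq:homs} the latter is a family of independent linear maps $W_i\to W'_{i+1}$. So every morphism is isomorphic to a sum of identities, zero maps and copies of the $a_i$. A distinguished triangle is determined up to isomorphism by its first map, so it is a sum of contractible triangles and shifts $\Delta[i]$. This proves the first claim.

By \eqref{eq:homs}, $E^r=0$ unless $r\equiv0,1\pmod{3m}$. In these two cases its elements are the families $(b_n\id)$ and $(b_na_n)$ with $b\in k^{\Z/3}$. Since $(-1)^{3m}=1$ in $k$, the differential is $(b_n\id)\mapsto((b_n-b_{n+1})a_n)$. Its kernel is spanned by a power of $u$, and its cokernel by that power times $h$. Finally $uh=hu$ and $h^2=0$.
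\end{proof}

Now we construct the family. Let $M$ be the graded vector space with basis $e_0,\dots,e_{N-1}$, where $e_i$ has degree $-i$, and consider the distinguished triangle
\[
V:=M\otimes\Delta=\Delta\oplus\Delta[1]\oplus\dots\oplus\Delta[N-1].
\]
Its dg algebra of endomorphisms is $\End(M)\otimes E$. By Lemma~\ref{lemma:end} this contains the quasi-isomorphic subalgebra
\[
R:=\End(M)\otimes E'=R_0\otimes k[h]/(h^2),\qquad R_0:=\End(M)\otimes k[u^{\pm1}].
\]
Write $e_{ji}$ for the matrix unit sending $e_i$ to $e_j$, and define elements of $R_0$ by
\[
w_i:=e_{i+1,i}\quad(0\leq i\leq N-2),\qquad w_{N-1}:=e_{0,N-1}\,u^{-N/3m}.
\]
Each $w_i$ has degree $-1$; the periodicity of $\cT$ is what allows the last one to exist. So $x_i:=w_ih$ is closed of degree $0$, that is, an endomorphism of the triangle $V$. We have $x_ix_j=0$ for all $i,j$. Hence for each $\gamma\in k$ the elements
\[
g_0:=1+\gamma x_0,\qquad g_i:=1+x_i\quad(1\leq i\leq N-1)
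\]
are commuting automorphisms of $V$, and define an action of $G=\Z^N$.

Let $\mathcal D$ be the category of distinguished triangles, with the split exact structure. The action gives a map of spectra $\Sigma^\infty BG_+\to K(\mathcal D)$. Choose a class in $\pi_1^s(S^1_+)$ which maps to the generator of $H_1(S^1)$ and to zero in $\pi_1^s(\mathrm{pt}_+)$, and let $\omega\in\pi_N^s(BG_+)$ be its $N$th external power. Define
\[
\alpha_\gamma\in K_N(\mathcal D)
\]
to be the image of $\omega$. This is the Steinberg symbol of $g_0,\dots,g_{N-1}$.

\begin{lemma}\label{lemma:faces}
Each of the three functors $\mathcal D\to\cT^\oplus$ sending a triangle to one of its terms kills $\alpha_\gamma$.
\end{lemma}

\begin{proof}
The $n$th term of $\Delta[i]$ is $P_{n+i}$, so $x_i$ acts as zero on $V^n$ unless $n+i\equiv0\pmod3$. For each $n$, therefore, one of $g_0,g_1$ acts trivially on $V^n$. The map $\Sigma^\infty BG_+\to K(\cT^\oplus)$ then factors through the projection collapsing one circle of the torus $BG$, and this projection kills $\omega$.
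\end{proof}

We detect $\alpha_\gamma$ in Hochschild homology over $k$, using three standard facts.
\begin{itemize}
\item The Dennis trace $\tr\colon K_N\to\HH_N$ is natural for small dg categories; see \cite[\S10]{BGT13}.
\item For a group $G$, the composite $\pi_N^s(BG_+)\to K_N(k[G])\to\HH_N(k[G])$ is the Hurewicz map followed by
\[
[y_1|\cdots|y_N]\longmapsto(y_1\cdots y_N)^{-1}\otimes y_1\otimes\dots\otimes y_N;
\]
see \cite[\S8.4]{Lod98}.
\item Hochschild homology is Morita invariant \cite{Kel99}.
\end{itemize}
By the last of these and Lemma~\ref{lemma:end}, the map $\HH_N(R)\to\HH_N(\cU\dg)$ is an isomorphism.

\begin{prop}\label{prop:trace}
There is a linear map $\Phi\colon\HH_N(\cU\dg)\to k$ such that $\Phi(\tr\alpha_\gamma)=N\gamma$ for all $\gamma\in k$.
\end{prop}

\begin{proof}
We work in $\HH_N(R)$. Let $D$ be the graded derivation of $R$ of degree $-1$ with $D(R_0)=0$ and $D(h)=1$. Let $\tau\colon R\to k$ set $h=0$, take the supertrace on $\End(M)$, and then take the coefficient of $u^{-N/3m}$. This is a graded trace, because $u$ has even degree or $k$ has characteristic $2$.

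A derivation is a Hochschild cocycle. Taking the cap product with its $N$th cup power and applying $\tau$ gives a linear map $\Phi\colon\HH_N(R)\to k$. On chains whose entries have degree zero it is
\[
\Phi(r_0\otimes r_1\otimes\dots\otimes r_N)=\pm\,\tau(r_0\,Dr_1\cdots Dr_N),
\]
with a sign depending only on $N$.

The image of $\alpha_\gamma$ in $K_N(\cU\dg)$ comes from $K_N(k[G])$ along $k[G]\to R\to\cU\dg$. The Hurewicz image of $\omega$ is the fundamental class of the torus. So, up to an overall sign, $\tr\alpha_\gamma$ is represented by
\[
\sum_\sigma\sgn(\sigma)\,(g_0\cdots g_{N-1})^{-1}\otimes g_{\sigma(0)}\otimes\dots\otimes g_{\sigma(N-1)},
\]
summed over all permutations. We have $Dg_0=-\gamma w_0$ and $Dg_i=-w_i$ for $i>0$. The first tensor factor is $1$ modulo $h$. Therefore
\[
\Phi(\tr\alpha_\gamma)=\pm\,\gamma\sum_\sigma\sgn(\sigma)\,\tau(w_{\sigma(0)}\cdots w_{\sigma(N-1)}).
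\]
A product of these matrix units vanishes unless it is one of the $N$ cyclic rotations of
\[
w_{N-1}\cdots w_1w_0=e_{00}\,u^{-N/3m},
\]
on which $\tau$ takes the value $1$. One rotation multiplies $\sgn(\sigma)$ by $(-1)^{N-1}$. It also multiplies the graded trace by $(-1)^{N-1}$, because every $w_i$ is odd. So the $N$ terms are equal and the total is $\pm N\gamma$. The sign does not depend on $\gamma$, and we absorb it into $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $K_N(\cU)\to K_N(\cU\dg)$ kills every class coming from the contractible triangles, so it factors through $\overline K_N(\cU)$. Using Theorem~\ref{thm:formula}, define $\theta$ to be the composite
\[
K_{N+1}({}^d\cT)\to K_{N+1}(\cT,\cU)\xrightarrow{\partial}\overline K_N(\cU)\to K_N(\cU\dg)\xrightarrow{\tr}\HH_N(\cU\dg)\xrightarrow{\Phi}k.
\]
The classes $\cU(\cS)$ and $\cU(\cQ)$ consist of contractible triangles, so (1) follows from the naturality of $\partial$.

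For (2), apply Corollary~\ref{cor:ss} to $\cG(A,B)=\cX(A*B)$ with the split exact structure. Here $\cX([2])=\mathcal D$ and $\cX([1])=\cT^\oplus$. Let $(i_0\cdots i_p|j_0\cdots j_q)$ denote the restriction of $\alpha_\gamma$ along the map $[p]*[q]\to[2]$ with these values. By Lemma~\ref{lemma:faces} it vanishes unless the map is surjective. So the total differential $b$ satisfies
\[
b(0|012)=(0|12),\qquad b(01|12)=-(0|12)-(01|2),\qquad b(012|2)=(01|2),
\]
and $(0|012)+(01|12)+(012|2)$ defines a class in $E^2_{2,N}$. The only differential which could leave this class lands in $E^2_{0,N+1}=0$. It is therefore represented by an element $\beta_\gamma\in\pi_{N+2}|i\cX|=K_{N+1}(\cX)$ of filtration $2$.

The composite \eqref{eq:comparison} is induced by a bisimplicial exact functor $\cG\to\cG_\cU$, which gives a map of spectral sequences. It sends the component $(01|12)$ to $\iota(\alpha_\gamma)\in C_{1,1}$. By the proof of Theorem~\ref{thm:formula}, $\partial\beta_\gamma$ is the image of $\alpha_\gamma$ in $\overline K_N(\cU)$. Proposition~\ref{prop:trace} gives $\theta(\beta_\gamma)=N\gamma$, and $N$ is invertible in $k$.
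\end{proof}

The other usual forms of additivity fail with it. Let $S,Q\colon\cT\to\cT$ be the projections onto $\cS$ and $\cQ$. They are derived tensor products with bimodules, so they preserve the higher triangles too.

\begin{cor}\label{cor:localization}
Let $K$ denote $K({}^d-)$ or $K({}^s-)$.
\begin{enumerate}
\item There is a natural distinguished triangle of exact functors $S\to\id\to Q\to\Sigma S$, but $S_*+Q_*\neq\id$ on $K_{N+1}(\cT)$.
\item The sequence $K_{N+1}(\cS)\to K_{N+1}(\cT)\to K_{N+1}(\cT/\cS)$ is not exact.
\end{enumerate}
\end{cor}

\begin{proof}
The map $\theta$ kills the images of $S_*$ and $Q_*$ but not $\beta_1$, which gives (1). The functor $Q$ identifies $\cT/\cS$ with $\cQ$. So $\beta_1-Q_*\beta_1$ maps to zero in $K_{N+1}(\cT/\cS)$, while $\theta$ shows that it does not come from $\cS$.
\end{proof}

\begin{remark}
The category $\cT$ is the homotopy category of coherent cofiber sequences of periodic complexes of vector spaces. Its derivator K-theory is therefore additive by \cite{CN08,Col20}. The difference lies in $h$. As a morphism of distinguished triangles $\Delta\to\Delta[1]$ it is $(a_0,0,0)$, and its mapping cone is not distinguished, so it does not lift to a map of coherent cofiber sequences. The K-theories of triangulated categories admit all automorphisms of triangles, including the $g_i$.
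\end{remark}

\section{Virtual coda}

For virtual triangles no periodicity is needed, and Theorem~\ref{thm:formula} gives a complete calculation. Let $k$ be any field, and now let $\cT=D^b(kA_2)$. The description \eqref{eq:homs} holds with indices in $\Z$, and we define $\cS$ and $\cQ$ as before. Let $\Aut(k)$ be the abelian category of finite-dimensional vector spaces $W$ with an automorphism $\lambda$, and put
\[
\Delta(W,\lambda)\colon\quad P_0\otimes W\xrightarrow{a_0\otimes1}P_1\otimes W\xrightarrow{a_1\otimes1}P_2\otimes W\xrightarrow{a_2\otimes\lambda}\Sigma P_0\otimes W.
\]

\begin{lemma}\label{lemma:virtual}
The virtual triangles of $\cT$ are the direct sums of splitting triangles and shifts of the $\Delta(W,\lambda)$.
\end{lemma}

\begin{proof}
Any one map of $\Delta(W,\lambda)$ can be changed so that the three automorphisms of $W$ compose to the identity. The result is isomorphic to $\Delta\otimes W$. So the listed triangles are virtual.

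Conversely, each functor $\Hom(P_j,-)$ takes a virtual triangle $V$ to an acyclic complex. After removing splitting summands, we may assume that no differential of $V$ has an invertible component. Then $V^n=\bigoplus_iP_i\otimes W^n_i$, and the differential is a family of linear maps $W^n_i\to W^{n+1}_{i+1}$. We have $\Hom(P_j,V^n)=W^n_j\oplus W^n_{j+1}$, so acyclicity says that all these maps are invertible. For each $r$, the summands with $i-n=r$ then form a triangle isomorphic to some $\Delta(W,\lambda)[r]$.
\end{proof}

The proof also shows that the virtual triangles of $\cT$ are exactly those made acyclic by every $\Hom(P_j,-)$, so here their stability is immediate.

\begin{theorem}\label{thm:virtual}
For every $n\geq1$ there is a short exact sequence
\[
0\to K_n({}^v\cS)\oplus K_n({}^v\cQ)\to K_n({}^v\cT)\to\bigoplus_{p\neq t,\,t-1}K_{n-1}(k[t]/p)\to0,
\]
where $p$ runs over monic irreducible polynomials. The group on the left is $K_n(k)^2$.
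\end{theorem}

\begin{proof}
Let $\cV$ be the class of virtual triangles and $\cC\subset\cV$ the contractible ones. By \eqref{eq:homs}, the complex of maps from $\Delta(W,\lambda)$ to $\Delta(W',\lambda')$ lies in degrees $0$ and $1$, and its $H^0$ is the group of morphisms in $\Aut(k)$. Together with Lemma~\ref{lemma:virtual}, this shows that $H^0\cV\dg$ has a bounded t-structure with heart $\Aut(k)$. By Barwick's theorem of the heart \cite{Bar15}, the composite $K(\Aut(k))\to K(\cV)\to K(\cV\dg)$ is an equivalence. The fiber of the second map is $K(\cC)$ by the fibration theorem \cite[Theorem~1.6.4]{Wal85}. Hence
\[
K_n(\cV)\cong K_n(\cC)\oplus K_n(\Aut(k)).
\]

Conflations in $\cC$ split. Its indecomposable objects are the splitting triangles with $P_i$ in two adjacent degrees $j,j+1$, and we give such an object the weight $i-j$. The maps from it to a triangle $V$ are $\Hom(P_i,V^j)$. So its endomorphism ring is $k$, and every nonzero map to a different indecomposable raises the weight. The K-theory of a triangular matrix ring is that of its diagonal, so $K_n(\cC)$ is a sum of copies of $K_n(k)$, one for each indecomposable. In the same way $K_n(\cT^\oplus)=\bigoplus_{i\in\Z}K_n(k)$. Therefore
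\[
\overline K_n(\cV)\cong K_n(\cT^\oplus)\oplus K_n(\Aut(k)),
\]
where the first summand comes from the triangles $x\to0\to\Sigma x=\Sigma x$.

On the first summand $\chi_n$ is $1+\Sigma$. This is injective, with cokernel $K_n(k)^3$ indexed by $P_0,P_1,P_2$. On the second summand $\chi_n$ is the forgetful map to $K_n(k)$ followed by $(1,-1,1)$. So $\coker\chi_n=K_n(k)^2$, indexed by $P_0$ and $P_2$, and $\ker\chi_n$ is the kernel of the forgetful map. By d\'evissage $K_n(\Aut(k))=\bigoplus_{p\neq t}K_n(k[t]/p)$, and the summand $p=t-1$ maps isomorphically to $K_n(k)$. Thus $\ker\chi_n\cong\bigoplus_{p\neq t,t-1}K_n(k[t]/p)$.

In $\cS$ and $\cQ$ every virtual triangle is splitting. The same calculation gives $\ker\chi_n=0$ and $\coker\chi_n=K_n(k)$ for each of them, indexed by $P_0$ and $P_2$ respectively. Now apply Theorem~\ref{thm:formula}.
\end{proof}

As in Corollary~\ref{cor:localization}, it follows that $K({}^v-)$ has no localization sequence for $\cS\subset\cT$.

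\begin{remark}\label{rk:mtw}
For $n=1$ the cokernel is free abelian of infinite rank. This contradicts two statements of \cite{MTW15}: that $K_1({}^v-)$ is additive, and that it agrees with $K_1$ of the heart of a bounded t-structure. Their results on $K({}^d-)$ and $K({}^s-)$ are not affected.

The discrepancy can be seen without our spectral sequence. In an octahedron $X$ of virtual triangles, the mapping cones of $d_3X\to d_2X$ and $d_1X\to d_0X$ are homotopy equivalent to the fold of its middle square and to the shift of that fold. So $\sum(-1)^i[d_iX]=0$ in $K_0(\cV\dg)=K_0(\Aut(k))$, and $V\mapsto[V]$ is a $2$-cocycle. The triangles $\Delta(W,\lambda)$ and $\Delta(W,1)$ have the same three objects, so their difference is a $2$-cycle. On it the cocycle takes the value $[W,\lambda]-[W,1]$, whereas on distinguished triangles it takes only multiples of $[k,1]$. If $\lambda$ is not unipotent, this cycle cannot come from distinguished triangles.
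\end{remark}

\end{document}
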